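\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\H}{{\sf H}}
\newcommand{\Q}{{\sf Q}}
\newcommand{\sfS}{{\sf S}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\LIP}{{\sf LIP}_b}
\newcommand{\Lip}{\mathop{\rm Lip}\nolimits}
\newcommand{\diam}{\mathop{\rm diam}\nolimits}

\title{A first order proof of the Li-Yau inequality\\ in $\RCD^*(K,N)$ metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Li-Yau inequality of Garofalo and Mondino in $\RCD^*(0,N)$-spaces. It uses neither the Bochner inequality nor heat kernel bounds. The logarithm of the heat flow lies between the two compositions of the heat semigroup with the Hopf-Lax semigroup, and the Wasserstein contraction estimate allows one to exchange the order of composition. Iterating the exchange gives the sharp Harnack inequality, and one differentiation gives the Li-Yau inequality. The same argument yields the Baudoin-Garofalo and Bakry-Qian inequalities.
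\end{abstract}

\tableofcontents

\section{Introduction}

On a complete $N$-dimensional Riemannian manifold of nonnegative Ricci curvature, Li and Yau \cite{LY} proved that positive solutions of the heat equation satisfy
\begin{equation}\label{eq:classical}
|\nabla\log u|^2-\partial_t\log u\le \frac N{2t}.
\end{equation}
They obtained \eqref{eq:classical} from Bochner's formula, and integrated it to get a sharp Harnack inequality. In a non smooth space it turns out to be easier to prove the Harnack inequality first, because it contains no derivatives. We begin by describing the setting.

Throughout, $(X,\sfd)$ is a complete, separable, geodesic metric space and $\mm$ is a Borel probability measure with full support. We write $|Df|_w$ for the minimal weak upper differential of $f$. The heat flow $\H_t$ is the $L^2$-gradient flow of the Cheeger energy $\frac12\int|Df|_w^2\,\d\mm$, and $\Delta$ is its generator \cite{AGS1}. For $K\in\R$ and $N\in[1,\infty)$, the space is $\RCD^*(K,N)$ when $\H_t$ is linear and the condition $\CD^*(K,N)$ holds \cite{AGS2,EKS}. The latter is the variant, due to Bacher and Sturm \cite{BS}, of the curvature-dimension condition of Lott-Villani \cite{LV} and Sturm \cite{St}.

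Garofalo and Mondino \cite{GM} extended \eqref{eq:classical} to these spaces by adapting the semigroup method of Bakry-Ledoux \cite{BL} and Baudoin-Garofalo \cite{BG}; see \cite{BBG} for a concise form of that method in the smooth case. Jiang \cite{J} then treated infinite measures, and Zhang and Zhu \cite{ZZ} proved local estimates. These proofs all apply the Bochner inequality to $\log u$. In \cite{GM} the computation is justified by Savar\'e's measure-valued $\Gamma_2$ \cite{Sa}, by $L^1$-$L^\infty$ regularization coming from the doubling and Poincar\'e properties, and by Stein's analyticity theorem. We prove their main theorem without these tools.

\begin{theorem}[Li-Yau inequality]\label{thm:LY}
Let $(X,\sfd,\mm)$ be $\RCD^*(0,N)$, let $0\le f\in L^1(X,\mm)$ and $T>0$. Then
\begin{equation}\label{eq:LY}
|D\H_Tf|_w^2-(\Delta\H_Tf)(\H_Tf)\le\frac N{2T}(\H_Tf)^2\qquad\mm\text{-a.e.}
\end{equation}
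If $f\ne0$, in particular if $f\mm$ is a probability measure, then also
\begin{equation}\label{eq:LY2}
|D\log\H_Tf|^2_{w,(\H_Tf)\mm}-\frac{\d}{\d t}\Big|_{t=T}\log\H_tf\le\frac N{2T}\qquad(\H_Tf)\mm\text{-a.e.},
\end{equation}
where the weak upper differential is taken relative to the measure $(\H_Tf)\mm$.
\end{theorem}

We deduce Theorem \ref{thm:LY} from the next result, which in \cite{GM} comes last and needs a separate argument with Wasserstein geodesics of bounded density.

\begin{theorem}[Harnack inequality]\label{thm:H}
Let $(X,\sfd,\mm)$ be $\RCD^*(0,N)$ and let $f\ge0$ be Borel. For all $x,y\in X$ and $0<s<t$,
\begin{equation}\label{eq:H}
\H_sf(x)\le\H_tf(y)\,\Big(\frac ts\Big)^{N/2}\exp\Big(\frac{\sfd^2(x,y)}{4(t-s)}\Big).
\end{equation}
\end{theorem}

The other inequalities of \cite{GM} follow in the same way. Remark \ref{rem:compare} explains two differences from the statements given there.

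\begin{theorem}[Arbitrary curvature]\label{thm:K}
Let $(X,\sfd,\mm)$ be $\RCD^*(K,N)$, let $0\le f\in L^1(X,\mm)$, and set $\theta(t):=\int_0^te^{2Kr/3}\,\d r$.
\begin{itemize}
\item[i)] (Harnack) For all $x,y\in X$ and $0<s<t$,
\[
\H_sf(x)\le\H_tf(y)\exp\Big(\frac{\sfd^2(x,y)}{4(\theta(t)-\theta(s))}+\frac N2\int_s^t\frac{\d\sigma}{\theta(\sigma)}\Big).
\]
\item[ii)] (Baudoin-Garofalo) For all $T>0$,
\[
e^{2KT/3}\,|D\H_Tf|_w^2\le(\Delta\H_Tf)(\H_Tf)+\frac N{2\theta(T)}(\H_Tf)^2\qquad\mm\text{-a.e.}
\]
\item[iii)] (Bakry-Qian) If $K>0$ and $T\ge2/K$, then $\Delta\H_Tf\le\frac{NK}4\H_Tf$ $\mm$-a.e.
\end{itemize}
\end{theorem}

Here is the idea when $K=0$. The function $v=\log u$ solves $\partial_tv=\Delta v+|\nabla v|^2$. Taken alone, the first term on the right generates $\H_t$, and the second generates the Hopf-Lax semigroup $\Q_t$. Under nonnegative curvature the two ways of splitting the equation err in opposite directions:
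\begin{equation}\label{eq:idea}
\Q_t\H_tg\ \le\ \log\H_t(e^g)\ \le\ \H_t\Q_tg .
\end{equation}
On the other hand, coupling two heat kernels bounds $\Q\H_a$ by $\H_b\Q$, up to an explicit constant. Together, these facts move a Harnack inequality from the times $(s,t)$ to the times $(s+a,t+b)$. Over many small steps the constants add up to $\frac N2\log\frac ts$.

The dimension enters only through the Wasserstein estimate of Erbar, Kuwada and Sturm \cite{EKS} (see also Kuwada \cite{K2}). In \cite{EKS} this estimate is read off from the evolution variational inequality, and the Bochner inequality is then derived from it. So we start at an earlier point of the theory than the proofs above.

The ingredients are known. The left inequality in \eqref{eq:idea} is Wang's log-Harnack inequality \cite{W}. The right one is Talagrand's inequality for the heat kernel, in the dual form studied by Bobkov, Gentil and Ledoux \cite{BoGL}; we include a direct proof. The commutation of $\H$ and $\Q$ is due to Kuwada \cite{K1} and to Bakry, Gentil and Ledoux \cite{BGL}. The latter paper, which includes dimensional versions, is the closest to ours in its tools. In smooth settings, Andrews-Hauer-Slegers \cite{AHS1,AHS2} and Jeffres-Li \cite{JL} prove Harnack inequalities directly by multi-point maximum principles, and our choice of time steps corresponds to their weighting of the two points. It is also known that a Harnack inequality can be differentiated into a Li-Yau inequality \cite{BBG,BY}. What is new, as far as we know, is the combination in Lemma \ref{lem:step} and its iteration.

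\section{Preliminaries}

\subsection{Calculus and the Hopf-Lax semigroup}

Let $\LIP(X)$ be the space of bounded Lipschitz functions. We use the first order calculus of \cite{AGS1,AGS2}. In particular, $|D\varphi|_w$ is bounded $\mm$-a.e.\ by any upper gradient of $\varphi$, and $\Delta$ is self-adjoint in $L^2(X,\mm)$. By the spectral theorem, $t\mapsto\H_t$ is $C^1$ on $(0,\infty)$ in the operator norm of $L^2$. The chain rule shows that, if $w\in D(\Delta)\cap\LIP(X)$, then $e^w\in D(\Delta)$ and
\begin{equation}\label{eq:chain}
\Delta e^w=e^w\big(\Delta w+|Dw|_w^2\big).
\end{equation}

We normalize the Hopf-Lax semigroup as
\[
\Q_\lambda g(y):=\sup_{x\in X}\Big\{g(x)-\frac{\sfd^2(x,y)}{4\lambda}\Big\},\qquad\Q_0g:=g .
\]
It preserves $\LIP(X)$, is monotone, and commutes with the addition of constants. Since $X$ is geodesic and $L\sfd-\sfd^2/(4\mu)\le L^2\mu$, we have
\begin{equation}\label{eq:Q}
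\Q_\lambda\Q_\mu=\Q_{\lambda+\mu},\qquad 0\le\Q_{\lambda+\mu}g-\Q_\lambda g\le\Lip(g)^2\mu .
\end{equation}
Moreover, every locally Lipschitz $\varphi$ satisfies the Hamilton-Jacobi inequality
\begin{equation}\label{eq:HJ}
|D\varphi|_w^2\le\limsup_{h\downarrow0}\frac{\Q_h\varphi-\varphi}h\qquad\mm\text{-a.e.}
\end{equation}
Indeed, the ascending slope $p(y):=\limsup_{x\to y}(\varphi(x)-\varphi(y))^+/\sfd(x,y)$ is an upper gradient of $\varphi$, so $|D\varphi|_w\le p$. If $p(y)>0$, take $x_n\to y$ realizing this limit and put $h_n:=\sfd(x_n,y)/(2p(y))$. Testing the supremum in $\Q_{h_n}\varphi(y)$ with $x_n$ shows that the right side of \eqref{eq:HJ} is at least $2p(y)^2-p(y)^2$. If $p(y)=0$, use $\Q_h\varphi\ge\varphi$.

\subsection{The heat flow under lower Ricci curvature bounds}

Let $(X,\sfd,\mm)$ be $\RCD^*(K,N)$. By \cite[Theorem 6.1]{AGS2} there are probability measures $\H_t\delta_x\ll\mm$ such that $\H_tf(x)=\int f\,\d\H_t\delta_x$ is an everywhere defined version of the heat semigroup. We always use this version. It preserves mass, and $\Lip(\H_tf)\le e^{-Kt}\Lip(f)$.

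Put $I_c(t):=\int_0^te^{cr}\,\d r$. We quote three estimates, valid for $g\in\LIP(X)$, $x,y\in X$ and $t,a,b>0$. The first is the Bakry-\'Emery estimate \cite[Theorem 6.2]{AGS2}:
\begin{equation}\label{eq:BE}
|D\H_tg|_w^2\le e^{-2Kt}\,\H_t\big(|Dg|_w^2\big)\qquad\mm\text{-a.e.}
\end{equation}
The second is the log-Harnack inequality \cite[Lemma 4.6]{AGS3}, which comes from the first by interpolation along a curve:
\begin{equation}\label{eq:logH}
\H_tg(x)\le\log\H_t(e^g)(y)+\frac{\sfd^2(x,y)}{4I_{2K}(t)}.
\end{equation}
These two hold in every $\RCD(K,\infty)$-space. The third is the Wasserstein estimate \cite[Theorem 3]{EKS}: with $\kappa:=\frac{2K}3(a+\sqrt{ab}+b)$,
\begin{equation}\label{eq:W}
W_2^2(\H_a\delta_x,\H_b\delta_y)\le e^{-\kappa}\sfd^2(x,y)+2N\,\frac{1-e^{-\kappa}}\kappa\,\big(\sqrt b-\sqrt a\big)^2 ,
\end{equation}
where the fraction equals $1$ if $K=0$. Taking $x=y$ and $a\downarrow0$ shows that $\H_bg\to g$ uniformly as $b\downarrow0$.

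Finally, $X$ is bounded when $K\ge0$. Indeed, if $\sfd(o,x)=2R$, the Bishop-Gromov inequality \cite{St} gives
\[
1-\mm(B_R(o))\ge\mm(B_R(x))\ge3^{-N}\mm(B_{3R}(x))\ge3^{-N}\mm(B_R(o)),
\]
which is impossible for fixed $o$ and large $R$.

\section{Two comparison lemmas}

Until Subsection \ref{ss:K} we assume $K=0$. Define
\[
\sfS_tg:=\log\H_t(e^g).
\]
Like $\H_t$ and $\Q_t$, this is a semigroup on $\LIP(X)$ which is monotone and commutes with the addition of constants.

\begin{lemma}\label{lem:sandwich}
For $g\in\LIP(X)$ and $t>0$ we have $\Q_t\H_tg\le\sfS_tg\le\H_t\Q_tg$ everywhere on $X$.
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:logH}. For the second, put $g_r:=\Q_rg$ and $w_r:=\H_rg_r$. We show that $e^{w_r}$ is a supersolution of the heat equation.

By \eqref{eq:Q}, $r\mapsto g_r(y)$ is Lipschitz, uniformly in $y$. Hence for a.e.\ $r$ the derivative $\partial_rg_r$ exists $\mm$-a.e.\ and in $L^2$, and $\partial_rg_r\ge|Dg_r|_w^2$ by \eqref{eq:HJ}. For such $r$, \eqref{eq:BE} gives
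\[
\partial_rw_r-\Delta w_r=\H_r(\partial_rg_r)\ge\H_r\big(|Dg_r|_w^2\big)\ge|Dw_r|_w^2 .
\]
The functions $w_r$ are uniformly bounded, so the $L^2$-valued curve $r\mapsto\H_{t-r}(e^{w_r})$ is continuous on $[0,t]$ and locally Lipschitz on $(0,t)$. By \eqref{eq:chain}, its derivative is
\[
\H_{t-r}\Big(e^{w_r}\big(\partial_rw_r-\Delta w_r-|Dw_r|_w^2\big)\Big)\ge0 .
\]
Thus $\H_t(e^g)\le e^{w_t}$ $\mm$-a.e., and everywhere because both sides are continuous.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:step}
For $g\in\LIP(X)$, $0<a<\lambda$ and $b>0$,
\begin{equation}\label{eq:step}
\Q_{\lambda-a+b}\,\sfS_ag\le\sfS_b\Q_\lambda g+E,\qquad E:=\frac{N(\sqrt b-\sqrt a)^2}{2(\lambda-a)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu:=\lambda-a$ and $\varphi\in\LIP(X)$. Integrate $\varphi(x')\le\Q_\mu\varphi(y')+\sfd^2(x',y')/(4\mu)$ against an optimal coupling of $\H_a\delta_x$ and $\H_b\delta_y$. By \eqref{eq:W} we get $\H_a\varphi(x)\le\H_b\Q_\mu\varphi(y)+\sfd^2(x,y)/(4\mu)+E$, that is,
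\begin{equation}\label{eq:comm}
\Q_\mu\H_a\varphi\le\H_b\Q_\mu\varphi+E .
\end{equation}
Now use the upper bound of Lemma \ref{lem:sandwich}, then \eqref{eq:comm}, then the lower bound of Lemma \ref{lem:sandwich}:
\[
\Q_{b+\mu}\,\sfS_ag\ \le\ \Q_b\Q_\mu\H_a\Q_ag\ \le\ \Q_b\H_b\Q_\lambda g+E\ \le\ \sfS_b\Q_\lambda g+E .\qedhere
\]
\end{proof}

\section{Proof of the main results}

\subsection{Proof of the Harnack inequality, Theorem \ref{thm:H}}\label{ss:H}

Inequality \eqref{eq:H} compares the two measures $\H_s\delta_x$ and $\H_t\delta_y$. It therefore suffices to prove it for $f=e^g$ with $g\in\LIP(X)$. Set
\[
v_t:=\sfS_tg,\qquad M(s,t):=\sup_X\big(\Q_{t-s}v_s-v_t\big).
\]
We must show that $M(s_0,t_0)\le\frac N2\log(t_0/s_0)$ whenever $0<s_0<t_0$.

Apply Lemma \ref{lem:step} to $v_s$ with $\lambda=t-s$, and use $\Q_{t-s}v_s\le v_t+M(s,t)$. This gives
\begin{equation}\label{eq:M}
M(s+a,t+b)\le M(s,t)+\frac{N(\sqrt b-\sqrt a)^2}{2(t-s-a)}\qquad(0<a<t-s,\ b>0).
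\end{equation}
For $r\le0$ let $s(r):=s_0/(1-rs_0)$ and $t(r):=t_0/(1-rt_0)$. Then $0<s<t$ and
\[
s'=s^2,\qquad t'=t^2,\qquad\big(\log(t/s)\big)'=t-s .
\]
When $r$ increases by $\delta$, the two times increase by $a=s^2\delta+O(\delta^2)$ and $b=t^2\delta+O(\delta^2)$. The last term of \eqref{eq:M} is then $\frac N2(t-s)\delta+O(\delta^2)$, locally uniformly in $r$. Summing over finer and finer partitions of $[r,0]$, we obtain
\[
M(s_0,t_0)\le M(s(r),t(r))+\frac N2\int_r^0(t-s)\le M(s(r),t(r))+\frac N2\log\frac{t_0}{s_0}.
\]
Let $r\to-\infty$. Then $s,t\to0$, and by \eqref{eq:Q}
\begin{equation}\label{eq:start}
M(s,t)\le\Lip(g)^2(t-s)+\sup_X|v_s-g|+\sup_X|v_t-g|\longrightarrow0 .
\end{equation}
This proves the theorem.\hfill$\Box$

\subsection{Proof of the Li-Yau inequality, Theorem \ref{thm:LY}}\label{ss:LY}

We may assume $f\ne0$. Since $X$ is bounded, integrating \eqref{eq:H} in $y$, or in $x$, gives
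\begin{equation}\label{eq:bounds}
c_t\|f\|_{L^1}\le\H_tf\le C_t\|f\|_{L^1}\qquad\text{on }X,
\end{equation}
with positive constants independent of $f$. In particular $\H_\varepsilon$ is bounded from $L^1$ to the uniform norm. Writing $\H_tf=\H_\varepsilon\H_{t-2\varepsilon}\H_\varepsilon f$, we see that $t\mapsto\H_tf$ is $C^1$ on $(0,\infty)$ in the uniform norm, with derivative $\Delta\H_tf$. Hence $v_t:=\log\H_tf$ is also $C^1$ in that norm.

Inequality \eqref{eq:H} at the times $T$ and $T+h$ now reads
\begin{equation}\label{eq:diff}
\Q_hv_T-v_T\le v_{T+h}-v_T+\frac N2\log\Big(1+\frac hT\Big)=h\Big(\frac{\Delta\H_Tf}{\H_Tf}+\frac N{2T}\Big)+o(h).
\end{equation}
The right side is at most $Ch$ for $0<h\le\diam X$. Taking $h=\sfd(x,y)$ gives $v_T(x)-v_T(y)\le(C+\frac14)\sfd(x,y)$, so $v_T$ is Lipschitz. By \eqref{eq:HJ} and \eqref{eq:diff},
\[
|Dv_T|_w^2\le\frac{\Delta\H_Tf}{\H_Tf}+\frac N{2T}\qquad\mm\text{-a.e.}
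\]
Multiplying by $(\H_Tf)^2$ gives \eqref{eq:LY}. By \eqref{eq:bounds}, the measures $\mm$ and $(\H_Tf)\mm$ have the same test plans, hence the same weak upper differentials, and \eqref{eq:LY2} follows.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:K}}\label{ss:K}

We repeat the argument for $K\in\R$, keeping track of the constants. In the proof of Lemma \ref{lem:sandwich} take $g_r:=\Q_{I_{-2K}(r)}g$. Then $\partial_rg_r\ge e^{-2Kr}|Dg_r|_w^2$, which is what \eqref{eq:BE} requires, and we get
\[
\Q_{I_{2K}(t)}\H_tg\le\sfS_tg\le\H_t\Q_{I_{-2K}(t)}g .
\]
In the proof of Lemma \ref{lem:step} take $\mu:=\lambda-I_{-2K}(a)$, assumed positive. The left side of \eqref{eq:comm} becomes $\Q_{e^\kappa\mu}\H_a\varphi$, and the same chain of inequalities gives
\begin{equation}\label{eq:stepK}
\Q_{e^\kappa\mu+I_{2K}(b)}\,\sfS_ag\le\sfS_b\Q_\lambda g+E,\qquad E:=\frac{1-e^{-\kappa}}\kappa\cdot\frac{N(\sqrt b-\sqrt a)^2}{2\mu}.
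\end{equation}

Let $s,t,\lambda,A,B$ be smooth positive functions of $r\in(r_0,r_1]$, where $r_0\ge-\infty$. Suppose that $s,t,\lambda\to0$ as $r\downarrow r_0$, and that
\begin{equation}\label{eq:ODE}
s'=A^2,\qquad t'=B^2,\qquad\lambda'=B^2-A^2+\frac{2K}3(A^2+AB+B^2)\lambda .
\end{equation}
If $a,b$ are the increments of $s,t$ over $[r,r+\delta]$, then
\[
e^\kappa\mu+I_{2K}(b)=\lambda+b-a+\kappa\lambda+O(\delta^2)=\lambda(r+\delta)+O(\delta^2),\qquad E=\frac{N(B-A)^2}{2\lambda}\,\delta+O(\delta^2).
\]
By \eqref{eq:Q}, an error $O(\delta^2)$ in $\lambda$ changes $M:=\sup_X(\Q_\lambda\sfS_sg-\sfS_tg)$ by $O(\delta^2)$. So \eqref{eq:stepK} shows that $M$ increases by at most $E+O(\delta^2)$ over $[r,r+\delta]$, locally uniformly in $r$. As in \eqref{eq:start}, $\limsup_{r\downarrow r_0}M\le0$. Summing as in Subsection \ref{ss:H}, we obtain for all Borel $f\ge0$
\begin{equation}\label{eq:path}
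\H_{s(r_1)}f(x)\le\H_{t(r_1)}f(y)\exp\Big(\frac{\sfd^2(x,y)}{4\lambda(r_1)}+\frac N2\int_{r_0}^{r_1}\frac{(B-A)^2}\lambda\,\d r\Big).
\end{equation}

\begin{proof}[Proof of i)]
Solve $s'=\theta(s)^2$ and $t'=\theta(t)^2$ on $(-\infty,0]$, ending at the two given times. The solutions stay ordered and tend to $0$ as $r\to-\infty$. Put $A:=\theta(s)$, $B:=\theta(t)$ and $\lambda:=B-A$. Since $\theta'=1+\frac{2K}3\theta$, we have $\lambda'=B^2-A^2+\frac{2K}3(B^3-A^3)$, so \eqref{eq:ODE} holds. Moreover
\[
\frac{(B-A)^2}\lambda=B-A=\frac{\d}{\d r}\int_s^t\frac{\d\sigma}{\theta(\sigma)},
\]
and \eqref{eq:path} gives i).
\end{proof}

\begin{proof}[Proof of ii)]
Let $f\neq0$ and $v_t:=\log\H_tf$. By i),
\[
\Q_{\theta(T+h)-\theta(T)}v_T\le v_{T+h}+\frac N2\int_T^{T+h}\frac{\d\sigma}{\theta(\sigma)} .
\]
If $X$ is bounded, we differentiate as in Subsection \ref{ss:LY}, using $\theta'(T)=e^{2KT/3}$.

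If $X$ is unbounded, $\H_Tf$ need not lie in $L^2$. In that case $|D\H_Tf|_w$ is understood locally and $\Delta$ is the generator in $L^1$. Part i) with $x=y$ and conservation of mass give
\[
\|\H_tf-\H_sf\|_{L^1}\le2\Big(e^{\frac N2\int_s^t1/\theta}-1\Big)\|f\|_{L^1}.
\]
Hence $\|\Delta\H_t\varphi\|_{L^1}\le N\|\varphi\|_{L^1}/\theta(t)$ for $\varphi\in L^2$, and by density $t\mapsto\H_tf$ is $C^1$ in $L^1$ on $(0,\infty)$. Integrating i) over a ball shows that \eqref{eq:bounds} holds on each ball, with constants depending on the ball. So $t\mapsto v_t$ is $C^1$ uniformly on balls, $v_T$ is locally Lipschitz, and \eqref{eq:HJ} applies as before.
\end{proof}

\begin{proof}[Proof of iii)]
By the semigroup property we may assume $T=2/K$. On $(0,T]$ take $A:=1$ and $B:=1+\varepsilon(r-Kr^2)$ with $\varepsilon>0$ small, and solve \eqref{eq:ODE} with zero initial data. The function $\varepsilon r^2$ solves the equation for $\lambda$ up to $O(\varepsilon^2r^2)$, so $\lambda=\varepsilon r^2(1+O(\varepsilon))$ by Gronwall's lemma. Thus $s(T)=T$, $t(T)=T-\varepsilon T^2/3+O(\varepsilon^2)$, and
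\[
\int_0^T\frac{(B-A)^2}\lambda\,\d r=\varepsilon\int_0^T(1-Kr)^2\,\d r+O(\varepsilon^2)=\frac{\varepsilon T}3+O(\varepsilon^2).
\]
The terms of order $\varepsilon$ in \eqref{eq:path}, with $x=y$, give $\Delta\H_Tf\le\frac N{2T}\H_Tf=\frac{NK}4\H_Tf$.
\end{proof}

\begin{remark}\label{rem:compare}
The arXiv version of \cite{GM} states iii) for all $T>0$, but proves it for $T\ge2/K$, which is the range in \cite{BQ}. It cannot hold for all $T$, since it would give $0<\H_Tf\le e^{NKT/4}f$ even where $f$ vanishes.

For $K\ne0$ one has $\int_s^t1/\theta=\log\frac{1-e^{-2Kt/3}}{1-e^{-2Ks/3}}$. The Harnack inequality in that version of \cite{GM} has the opposite sign in these two exponents. For $K>0$ this form is weaker than i). For $K<0$ the sign must be corrected. Otherwise, taking $x=y$ and $t\to\infty$ would give $\H_1f\le C\|f\|_{L^1}$ with $C=C(K,N)$, which fails on closed hyperbolic surfaces of large genus with normalized area measure.
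\end{remark}

\end{document}
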